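\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title{Singularities of quartic $3$-folds and factorial Fano $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
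Let $X\subset\PP^4$ be a terminal factorial quartic $3$-fold. Ahmadinezhad and Kaloghiros showed that a $cA_n$ point of $X$ has $n\leq 7$ and that a $cD_m$ point has $m\leq 8$. We prove that the optimal bounds are $n\leq 6$ and $m\leq 7$, and that all types within these bounds occur. Without factoriality, the optimal bounds are $n\leq 7$ and $m\leq 7$. We then determine, for each of the $17$ families of Fano $3$-folds of Picard rank $1$, exactly which compound Du Val types occur on terminal factorial members. Finally, we prove the sharp bounds $n\leq 8$ and $m\leq 9$ for arbitrary terminal Gorenstein Fano $3$-folds.
\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to decide which singularities a projective hypersurface of given degree can have. For quartic $3$-folds the answer matters in birational geometry. A terminal factorial quartic $X\subset \PP^4$ is a Mori fibre space. It is birationally rigid when it is nonsingular \cite{IM} or nodal \cite{Me04}, but one $cA_2$ point can be enough to produce a second Mori fibre space birational to $X$ \cite{CM04}.

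A terminal Gorenstein $3$-fold singularity is an isolated compound Du Val (cDV) point \cite{Rei83}. Its \emph{type} is $cA_n$ ($n\geq1$), $cD_m$ ($m\geq 4$) or $cE_k$ ($k=6,7,8$), according to the Du Val singularity of a general hyperplane section. Ahmadinezhad and Kaloghiros \cite{AK16} proved that $n\leq 7$ and $m\leq 8$ on a terminal factorial quartic, and that $n\leq 8$ on any terminal quartic. Their main theorem also asserts that there are non-rigid terminal factorial quartics with a $cA_n$ point for $2\leq n\leq 7$. They gave examples of types $cD_4$, $cD_5$ and $cE_k$, doubted that the bound on $m$ is sharp, and expected a non-factorial example of type $cA_8$ to exist. We find the exact list.

\begin{thm}\label{thmA}
Let $X\subset\PP^4$ be a terminal quartic hypersurface.
\begin{enumerate}[1.]
\item If $(P\in X)$ is a $cA_n$ point, then $n\leq 7$. If $n=7$, then $X$ has an equation $Q_1Q_2+G(x,y)=0$, where $Q_1,Q_2$ are quadrics and $G$ is a binary quartic. If $X$ is factorial, then $n\leq 6$.
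\item If $(P\in X)$ is a $cD_m$ point, then $m\leq 7$.
\end{enumerate}
Conversely, each of
\[cA_1,\dots,cA_6,\qquad cD_4,\dots,cD_7,\qquad cE_6,\ cE_7,\ cE_8\]
is the type of the only singular point of a terminal factorial quartic, which can be chosen non-rigid if the type is not $cA_1$.
\end{thm}

In particular, the case $n=7$ of the existence statement in \cite{AK16} has to be removed. The quartic given there is terminal and has a $cA_7$ point, but it contains a quadric surface (Remark~\ref{AKexample}).

The same question can be asked for every family of Fano $3$-folds. A terminal Gorenstein Fano $3$-fold has a smoothing with the same Picard rank, index and degree \cite{Nam97,JR11}. In Picard rank $1$, it therefore belongs to one of $17$ families. Let $H$ be the ample generator of $\Pic X$. The families of index $1$ are labelled by the genus $g=\frac12H^3+1$, and those of index $2$ by the degree $d=H^3$. Prokhorov \cite{Pro17} studied the number of singular points of factorial members. Paemurru \cite{Pae} proved the sharp bound $n\leq 8$ for $cA_n$ points on sextic double solids ($g=2$). We determine the possible types in all families.

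\begin{thm}\label{thmB}
Consider a family of Fano $3$-folds of Picard rank $1$. A point of type $cA_n$ (resp.\ $cD_m$, $cE_k$) occurs on some terminal factorial member of the family if and only if $n$ (resp.\ $m$, $k$) is at most the entry in Table~\ref{table1}. A dash means that no point of that series occurs. In the remaining four families ($g=12$, $d=5$, quadrics and $\PP^3$), terminal factorial members are nonsingular.
\end{thm}

\begin{table}[ht]
\[\begin{array}{c||ccccccccc||cccc}
&\multicolumn{9}{c||}{\text{index $1$, genus $g$}}&\multicolumn{4}{c}{\text{index $2$, degree $d$}}\\
&2&3&4&5&6&7&8&9&10&1&2&3&4\\ \hline\hline
cA_n&8&6&5&4&4&3&2&2&1&5&3&2&1\\
cD_m&9&7&7&5&5&-&4&-&-&7&5&4&-\\
cE_k&8&8&8&-&6&-&-&-&-&8&6&-&-\\ \hline
b_3&104&60&40&28&20&14&10&6&4&42&20&10&4
\end{array}\]
\caption{Maximal types, and the third Betti number of a smoothing.}\label{table1}
\end{table}

The first column is extremal even with no assumption on factoriality or on the Picard rank.

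\begin{thm}\label{thmC}
If $(P\in X)$ is a $cA_n$ (resp.\ $cD_m$) point on a terminal Gorenstein Fano $3$-fold, then $n\leq 8$ (resp.\ $m\leq 9$). Both bounds are attained.
\end{thm}

The topological method of \cite{AK16} gives first bounds in terms of $b_3$. In six families these are not sharp. There we expand the equation at $P$ and show that a worse singularity would force either a curve of singular points through $P$ or a divisor that is not Cartier. For $cA_n$ points on sextic double solids, this kind of analysis was carried out in \cite{Pae}, and we quote the result.

\subsection*{Outline of the paper}
Section~\ref{prelim} explains how we compute the type of a point, gives the topological bounds, and states the Lefschetz theorem used to prove factoriality. Section~\ref{bounds} proves all the upper bounds. Section~\ref{examples} constructs examples of every type allowed by Table~\ref{table1}. A reader interested only in quartics needs only Section~\ref{prelim} and Subsections~\ref{qbounds} and~\ref{qexamples}.

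\section{Preliminary results}\label{prelim}

All varieties are defined over $\CC$. A terminal Gorenstein $3$-fold is factorial as soon as it is $\QQ$-factorial \cite[Lemma 5.1]{Kaw88}.

\subsection*{Projective models}
Let $X$ be a terminal factorial Fano $3$-fold of Picard rank $1$. Then $\Cl X=\ZZ H$. Hence every member of $|H|$ is reduced and irreducible, and every other surface in $X$ has degree greater than $H^3$. We use the following descriptions, due to Iskovskikh, Fujita and Mukai. For the singular case see \cite[Theorem 1.1 and the discussion after it]{BKM} and \cite[Section 3]{Pro13}.
\begin{itemize}
\item If $g=2$ (resp.\ $d=2$), $X$ is a double cover of $\PP^3$ branched in a sextic (resp.\ a quartic).
\item If $g=3$, $X$ is a quartic, or a double cover of a quadric $3$-fold branched in its intersection with a quartic.
\item If $g=5$, $X$ is an intersection of three quadrics in $\PP^6$.
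\item If $g=7$, $X$ is the intersection of the spinor $10$-fold in $\PP^{15}$ with a $\PP^8$.
\item If $d=1$, $X$ is a sextic $w^2=y^3+\cdots$ in $\PP(1^3,2,3)$.
\end{itemize}

\subsection*{Singularity theory}
We write $f_j$ for the homogeneous part of degree $j$ of a power series $f$. Let $F(x,y,z,t)=0$ be an isolated double point. Its type is found as follows \cite[Section 2]{Kol98}.

If $F_2$ has rank at least $3$, the type is $cA_1$. If $F_2$ is a nondegenerate form in $x,y$, let $f(z,t)$ be the critical value of $F$ as a function of $x,y$. Then $F$ is equivalent to $xy+f$, and the type is $cA_n$ with $n+1=\mult f$.

If $F_2=x^2$, let $f(y,z,t)$ be the critical value of $F$ as a function of $x$, so that $F$ is equivalent to $x^2+f$. The type is $cD_4$ if $f_3$ is nonzero and reduced, and $cD_m$ with $m\geq5$ if $f_3=y^2z$. If $f_3=y^3$, write $f\equiv h(z,t)+h'(z,t)y \bmod y^2$. The type is then $cE_6$, $cE_7$ or $cE_8$ according as the first nonzero form among $h_4,h'_3,h_5$ is $h_4$, $h'_3$ or $h_5$.

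To compute $m$ when $f_3=y^2z$, take $\eta\in(z,t)^2\subset\CC[z,t]$ and write
\[f(y+\eta,z,t)\equiv h(z,t)+h'(z,t)\,y \mod y^2.\]
We call $\eta$ \emph{$j$-adapted} if $\mult h\geq j-1$ and $\mult h'\geq j/2$. For instance, $\eta=0$ is $5$-adapted.

\begin{lem}\label{Dtest}
If $\eta$ is $j$-adapted and $j\geq5$, then $m\geq j$. Moreover:
\begin{enumerate}[1.]
\item For $j$ odd, $m>j$ if and only if $h_{j-1}=0$. In this case $\eta$ is $(j+1)$-adapted.
\item For $j$ even, $m>j$ if and only if $zy^2+h'_{j/2}y+h_{j-1}=z(y-r)^2$ for a form $r(z,t)$. In this case $\eta+r$ is $(j+1)$-adapted.
\end{enumerate}
\end{lem}
\begin{proof}
Give $x,y,z,t$ the weights $\frac{j-1}2,\frac{j-2}2,1,1$. The part of lowest weight of $x^2+f(y+\eta,z,t)$ is $x^2+zy^2+h'_{j/2}y+h_{j-1}$, where $h'_{j/2}=0$ for $j$ odd. If $(h'_{j/2})^2\neq 4zh_{j-1}$, a general hyperplane section is semi-quasihomogeneous of type $D_j$. Equality is equivalent to the stated conditions, and substitution then gives a $(j+1)$-adapted polynomial. This process stops because the singularity is isolated.
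\end{proof}

\subsection*{Topological bounds}
The next lemma is the argument of \cite[Section 3.2]{AK16}, with the intersection form taken into account.

\begin{lem}\label{top}
Let $X$ be a terminal Gorenstein Fano $3$-fold, let $P\in\Sing X$, and let $b_3$ be the third Betti number of a smoothing $X'$.
\begin{enumerate}[1.]
\item If $X$ is factorial and $P$ has type $cA_n$, $cD_m$, $cE_6$, $cE_7$ or $cE_8$, then $b_3$ is at least $n(n+1)$, $m(m-2)$, $18$, $25$ or $32$ respectively.
\item If $P$ has type $cA_n$ with $n\geq 9$ or $cD_m$ with $m\geq 10$, then $b_3\geq72$, whether or not $X$ is factorial.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_P$ be the Milnor fibre at $P$. Let $\mu=\dim H_3(B_P,\QQ)$, and let $\mu_0$ be the dimension of the radical of the intersection form. The map $H_3(B_P,\QQ)\to H_3(X',\QQ)$ respects intersection forms, so $\mu-\mu_0\leq b_3$. With rational coefficients, there is an exact sequence
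\begin{equation}\label{les}
H^3(X')\to\bigoplus_{R\in\Sing X}H^3(B_R)\to H^4(X)\to H^4(X')\to0,
\end{equation}
and $X$ is factorial if and only if $b_4(X)=b_2(X)$ \cite[Theorem 3.2]{NS95}. Note that $b_2(X)=b_2(X')=b_4(X')$. So if $X$ is factorial, $H_3(B_P,\QQ)$ embeds in a symplectic space of dimension $b_3$, and $\mu+\mu_0\leq b_3$.

For a $cA_n$ point, the intersection form is up to sign that of the plane curve $f=0$. Thus $\mu_0+1$ is the number of branches, so $\mu_0\leq n$, and $\mu+\mu_0=2\delta\geq n(n+1)$ by \cite[Section 10]{Mil}. This proves both assertions for $cA_n$.

If all monomials of $F$ have weight at least $1$ for weights $0<\omega_i\leq\frac12$, then $\mu\geq\prod(1/\omega_i-1)$ \cite{FT04}. For $cD_m$, the weights in the proof of Lemma~\ref{Dtest} with $j=m$, divided by $m-1$, give $\mu\geq m(m-2)$. For $cE_6,cE_7,cE_8$, use $(\frac12,\frac13,\omega,\omega)$ with $\omega=\frac14,\frac29,\frac15$.

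Finally let $m\geq10$, and use a $10$-adapted $\eta$. Adding a small general multiple of $y^2z+yt^5+z^9$ gives a semi-quasihomogeneous singularity with Milnor number $80$. Its monodromy eigenvalues have the form $-\zeta$ with $\zeta^9=1$, so its intersection form is nondegenerate. Its Milnor lattice embeds in that of $P$, and hence $\mu-\mu_0\geq80$.
\end{proof}

\subsection*{Class groups of general divisors}
Ravindra and Srinivas \cite[Theorem 1]{RS06} proved that if $Y$ is normal and projective of dimension at least $4$, and $D$ is a general member of an ample base point free linear system, then $\Cl Y\to\Cl D$ is an isomorphism. We use this in the following form.

\begin{lem}\label{lef}
Let $U$ be a nonsingular quasi-projective variety of dimension at least $4$. Let $\varphi\colon U\to\PP^N$ be a morphism that is generically finite onto its image and maps no prime divisor to a point or a curve. If $D$ is the preimage of a general hyperplane, then $D$ is nonsingular and irreducible, and $\Cl U\to\Cl D$ is surjective.
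\end{lem}
\begin{proof}
The first assertion is Bertini's theorem. Let $U_0\subset U$ be the open set where $\varphi$ is quasi-finite. By Zariski's main theorem, $U_0$ is open in the normalisation $Y$ of $\overline{\varphi(U)}$ in $\CC(U)$. The theorem above, applied to $Y$, shows that $\Cl U_0\to\Cl(D\cap U_0)$ is surjective. A prime divisor of $D$ outside $U_0$ is a component of $D\cap E$, for a divisorial component $E$ of $U\smallsetminus U_0$. Since $\dim\varphi(E)\geq2$, the divisor $E|_D$ is prime by Bertini's theorem.
\end{proof}

\section{Terminal singularities on quartics and other Fano $3$-folds}\label{bounds}

\begin{nt}
The point $P$ is $(1{:}0{:}\cdots{:}0)$, and local computations take place in the chart $x_0=1$. From now on $z,t$ have \emph{weight} $1$, and $x,y$ (and $a,b$, when present) have weight $2$. We write $F^{(j)}$ for the part of $F$ of weight $j$, and $O(j)$ for terms of weight at least $j$. If $F(x,y,z,t)$ is a polynomial of degree at most $e$, then
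\begin{equation}\label{deg}
F^{(j)}\in(x,y)^{j-e}\quad\text{for } j\geq e.
\end{equation}
The zero form is regarded as divisible by every linear form.
\end{nt}

\subsection{Quartic hypersurfaces}\label{qbounds}

\begin{lem}\label{division}
Let $p,q$ be coprime quadratic forms in $z,t$, and let $j\in\{5,6,7\}$. Let $R(x,y,z,t)$ have weight $j$ and degree at most $4$, and assume that $R(p,q,z,t)=0$. Then $R=(x-p)\lambda+(y-q)\lambda'$, where $\lambda,\lambda'$ have weight $j-2$ and degree at most $2$.
\end{lem}
\begin{proof}
For $j=5,6,7$, the polynomials of weight $j$ and degree at most $4$ form a space of dimension $14,13,8$. The ring $\CC[z,t]$ is a free $\CC[p,q]$-module with generators of degrees $0,1,1,2$. Hence the substitution $x=p$, $y=q$ maps this space onto the binary forms of degree $j$, with kernel of dimension $8,6,0$.

The pairs $(\lambda,\lambda')$ also form a space of dimension $8,6,0$, and it injects into the kernel. Indeed, a relation would make $\lambda$ the product of $y-q$ and a polynomial of positive weight, and a nonzero such product has degree at least $3$.
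\end{proof}

\begin{pro}\label{quarticA}
Let $P$ be an isolated $cA_n$ point of a quartic $X\subset\PP^4$, with $n\geq7$. Then $n=7$, and $X$ has an equation $Q_1Q_2+G(x,y)=0$. In particular, $X$ contains a quadric surface and is not factorial.
\end{pro}
\begin{proof}
We may assume that $F_2=xy$. The vanishing of $f_3$ and $f_4$ means that $F=uv+O(5)$, where $u=x-p$ and $v=y-q$ for quadratic forms $p,q$ in $z,t$. Using $f_5=0$, write
\begin{align*}
F^{(5)}&=Au+Bv+\alpha u^2+\beta uv+\gamma v^2,\\
F^{(6)}&\equiv C+A'u+B'v \bmod (u,v)^2,\qquad F^{(7)}\equiv D \bmod (u,v),
\end{align*}
with coefficients in $\CC[z,t]$. The critical point is $(u,v)=(-B,-A)+O(4)$. Therefore
\begin{equation}\label{f67}
0=f_6=C-AB,\qquad 0=f_7=D-A'B-B'A+\alpha B^2+\beta AB+\gamma A^2.
\end{equation}
By \eqref{deg}, we have $A',B'\in(p,q)$, $C\in(p,q)^2$ and $D\in(p,q)^3$. Also $F^{(5)}$ vanishes on $x=y=0$, that is,
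\begin{equation}\label{rel}
p(A-\alpha p-\beta q)=q(\gamma q-B).
\end{equation}

\emph{Step 1: $p$ and $q$ are coprime.} Let $\ell$ be a common linear factor. We have $F(0,0,z,t)=pq$, so $F=0$ and $dF=A\,dx+B\,dy$ along the line $x=y=\ell=0$. Since $P$ is isolated,
\begin{equation}\label{star}
\text{no common linear factor of $p$ and $q$ divides both $A$ and $B$.}
\end{equation}
By symmetry, assume that $\ell\nmid A$. The first equation of \eqref{f67} gives $\ell^2\mid B$, and then the second gives $\ell\mid\gamma$. Now \eqref{rel} gives $\ell^3\mid p$, so $p=0$.

If $q=0$, then $C=0$, and so $B=0$. If $q\neq0$, then $B=\gamma q$ by \eqref{rel}, and $A$ is coprime to $q$ by \eqref{star}. As $q^2$ divides $C=A\gamma q$ and $\gamma$ is linear, we get $\gamma=0$ and $B=0$. In both cases \eqref{deg} shows that $F=xF'+y^2F''$ for polynomials $F',F''$ with $F'(P)=0$. Then $X$ is singular along $x=y=F'=0$, which has positive dimension at $P$. This is a contradiction.

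\emph{Step 2: the equation.} Suppose that $j\geq 5$ and
\[F=Q_1Q_2+R,\qquad Q_1=u+O(3),\quad Q_2=v+O(3),\quad R=O(j),\]
with $\deg Q_i\leq2$ and $\deg R\leq4$. This holds for $j=5$. In the local coordinates $Q_1,Q_2,z,t$, the critical point satisfies $Q_i=O(j-2)$. Since $2j-4>j$, it follows that $f_j=R^{(j)}(p,q,z,t)$.

If $j\leq7$, then $f_j=0$, and Lemma~\ref{division} gives $R^{(j)}=u\lambda+v\lambda'$. Replacing $Q_1,Q_2$ by $Q_1+\lambda',Q_2+\lambda$ increases $j$ by one. We thus reach $j=8$, where $R=G(x,y)$ is a binary quartic by \eqref{deg}. It is nonzero because $P$ is isolated. As $p,q$ are algebraically independent, $f_8=G(p,q)\neq0$, and $n=7$. A linear factor of $G$ and the quadric $Q_1$ define a surface of degree $2$ in $X$.
\end{proof}

\begin{rem}\label{AKexample}
The quartic with a $cA_7$ point in \cite[Section 4.2]{AK16} has equation
\begin{multline*}
(x_0x_1-x_3^2)^2-(x_0x_2-x_4^2)^2+x_0x_1^3-x_1^2x_3^2+x_1^4+x_2^4\\
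=\bigl(x_0x_1-x_3^2+\tfrac12x_1^2\bigr)^2-(x_0x_2-x_4^2)^2+\tfrac34x_1^4+x_2^4 .
\end{multline*}
This has the form given in Proposition~\ref{quarticA}. The example is therefore not factorial, but it does show that $n\leq7$ is sharp for terminal quartics.
\end{rem}

\begin{pro}\label{quarticD}
An isolated $cD_m$ point of a quartic $X\subset\PP^4$ has $m\leq7$.
\end{pro}
\begin{proof}
Assume that $m\geq8$, with $F_2=x^2$ and $f_3=y^2z$. We apply Lemma~\ref{Dtest} for $j=5,6,7$. The first step gives $F=u^2+O(5)$, where $u=x-p(z,t)$. Then $f^{(5)}=F^{(5)}|_{u=0}$, and the second step gives
\[F^{(5)}=z(y-q)^2+Au+\alpha u^2+\beta uy\]
for forms $q,A,\alpha,\beta$ in $z,t$. The third step, and the vanishing of $F^{(5)}$ on $x=y=0$, give
\begin{equation}\label{Deq}
4F^{(6)}(p,q,z,t)=(A+\beta q)^2,\qquad zq^2=p(A-\alpha p).
\end{equation}
By the second equation, $p$ and $q$ have a common linear factor $\ell$. Since $F^{(6)}\in(x,y)^2$, the first equation shows that $\ell\mid A$. Now $F(0,0,z,t)=p^2$, and $\partial F/\partial x$ and $\partial F/\partial y$ restrict on $x=y=0$ to elements of the ideal $(p,q,A)$. So $X$ is singular along the line $x=y=\ell=0$, a contradiction.
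\end{proof}

This proves parts 1 and 2 of Theorem~\ref{thmA}.

\subsection{Double covers}
In this subsection the local equation is $w^2=F(y,z,t)$. For a $cD$ point, Lemma~\ref{Dtest} applies with $f=F$.

\begin{pro}\label{sextic}
On a terminal sextic double solid, $n\leq8$ and $m\leq9$.
\end{pro}
\begin{proof}
The bound on $n$ is \cite[Theorem A]{Pae}. Assume that $m\geq10$ and $F_3=y^2z$. Lemma~\ref{Dtest} for $j=5,6,7$ gives
\[F=zv^2+(Bv+Cv^2+cv^3)+O(7),\qquad v=y-p,\]
where $p,B,C$ are forms in $z,t$ of degrees $2,4,2$, and $c\in\CC$. By \eqref{deg}, $y^{j-6}$ divides $F^{(j)}$ for $j\geq 7$. In particular $p\neq0$, since otherwise $y\mid F$ and $P$ is not isolated. Write $F^{(7)}\equiv y(K+K'v)\bmod v^2$, with $K,K'\in\CC[z,t]$. The step $j=8$ gives a cubic form $r$, and the step $j=9$ gives one more condition:
\[B=-2zr,\qquad pK=zr^2,\qquad r(K+pK'+Cr)\equiv0 \mod p^2.\]

Any linear factor $\ell$ of $p$ divides $zr$, hence $B$. So $\ell^2$ divides $F(0,z,t)$, and $dF=K\,dy$ along the line $y=\ell=0$. As $P$ is isolated, $K$ is coprime to $p$. Therefore $r\neq0$, and $p$ and $r$ have a common linear factor $\ell$. The second relation gives $\ord_\ell p\geq2\ord_\ell r$, and the third gives $\ord_\ell r\geq2\ord_\ell p$. This is impossible.
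\end{proof}

\begin{pro}\label{dquadric}
If $g=3$ and $X$ is a terminal factorial double cover of a quadric, then $n\leq6$ and $m\leq7$.
\end{pro}
\begin{proof}
The quadric has no reducible hyperplane section, so it is nonsingular. In an affine chart, $X$ is given by
\[x=Q(y,z,t),\qquad w^2=G(x,y,z,t),\]
where $Q$ is a nondegenerate quadratic form and $\deg G\leq4$. Thus $F=G(Q,y,z,t)$. Assume that $n\geq7$ (resp.\ $m\geq8$), and choose $y,z,t$ so that $F_2=y^2$ (resp.\ $F_3=y^2z$). Then $F=(y-p)^2+O(5)$ (resp.\ $F=z(y-p)^2+O(6)$) for a quadratic form $p(z,t)$. Write $Q=q+sy+cy^2$ with $q,s\in\CC[z,t]$, and note that $q\neq0$.

Substitute $Q$ for $x$ in the monomials of $G$ of weight at most $4$. This keeps $\deg G\leq4$, and makes $G=(y-p)^2+O(5)$ (resp.\ $G=O(5)$). Let $A$ and $B$ be the values of $\partial G^{(5)}/\partial y$ and $\partial G^{(5)}/\partial x$ at $(x,y)=(q,p)$. In the $cD$ case, $A=0$. The conditions $f_5=f_6=0$ (resp.\ Lemma~\ref{Dtest}) give
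\begin{equation}\label{dq}
G^{(5)}(q,p,z,t)=0,\qquad G^{(6)}(q,p,z,t)+psB=\tfrac14A^2 .
\end{equation}
Since $G^{(5)}$ also vanishes on $x=y=0$, Taylor's formula gives
\begin{equation}\label{dq2}
Ap+Bq\in(p,q)^2 .
\end{equation}

Suppose that $p$ and $q$ have a common linear factor $\ell$. By \eqref{dq}, $\ell\mid A$. As $F(0,z,t)\equiv-Ap \bmod (p,q)^2$, this polynomial is divisible by $\ell^2$, and $dF=sB\,dy$ along $y=\ell=0$. Hence $\ell\nmid sB$. Now \eqref{dq} gives $\ell^2\mid p$. Then \eqref{dq2} gives first $\ell^2\mid q$ and next $\ell^3\mid q$, which contradicts $q\neq0$. So $p$ and $q$ are coprime.

In the $cD$ case this is absurd, because $zp^2=G^{(5)}(q,0,z,t)$ is divisible by $q$. In the $cA$ case we argue as in Step 2 of Proposition~\ref{quarticA}. Suppose that $G\equiv Q_1^2+R \bmod (x-Q)$, where $Q_1=y-p+O(3)$ has degree at most $2$, $R=O(j)$ has degree at most $4$, and $5\leq j\leq7$. Then $R^{(j)}(q,p,z,t)=f_j=0$, so $R^{(j)}=(x-q)\lambda+(y-p)\lambda'$ by Lemma~\ref{division}. Subtracting $(x-Q)\lambda$ and replacing $Q_1$ by $Q_1+\lambda'/2$ increases $j$. We end with $w^2=Q_1^2+R(x,y)$, where $R$ is a binary quartic. A linear factor of $R$ defines a member of $|H|$ that is not a prime divisor, a contradiction.
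\end{proof}

\begin{pro}\label{index2}
Let $X$ be terminal and factorial of index $2$. If $d=2$, then $n\leq3$. If $d=1$, then $n\leq5$.
\end{pro}
\begin{proof}
If $d=2$ and $n\geq4$, then $F=(y-p)^2+O(5)$ has degree at most $4$. By \eqref{deg}, $F(0,z,t)=p^2$, so the divisor $y=0$ is not prime.

Let $d=1$ and $n\geq6$. The base point of $|H|$ is nonsingular, so we may take $P=(1{:}0{:}0{:}0{:}0)$. All terms of $F$ have weight at most $6$, and $y^3$ appears in $F$. The square $F_2$ involves $y$, since otherwise $f_3\neq0$. Rescale $y$ and add to it a polynomial of degree at most $2$ in $z,t$, so that $F=y^2+(Ay+\alpha y^2)+F^{(6)}$. Then $f_6=0$ reads $F(0,z,t)=A^2/4$. The surface $y=w-A/2=0$ lies in $X$ and has degree $1$. It is not a member of $|H|$, because it dominates $\PP^2$. This is a contradiction.
\end{proof}

\subsection{Genus $5$ and genus $7$}

\begin{pro}\label{g5}
A terminal factorial Fano $3$-fold of Picard rank $1$, index $1$ and genus $5$ has no $cE$ point, and no $cD_m$ point with $m\geq6$.
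\end{pro}
\begin{proof}
Write $X=\{x_0a-q_1=x_0b-q_2=q_3=0\}$, where the $q_i$ are quadratic forms in $x,y,z,t,a,b$. The rank of $q_3$ is at least $5$. Otherwise $q_3$ vanishes on a $\PP^4$, and $X$ contains a surface of degree at most $4$. If $P$ is not of type $cA$, then $q_3|_{a=b=0}$ has rank $1$, so we may assume that $q_3=x^2+az+bt$. Put $C=zq_1+tq_2$. Then
\begin{equation}\label{syz}
z(x_0a-q_1)+t(x_0b-q_2)=x_0(q_3-x^2)-C .
\end{equation}
After eliminating $a$ and $b$, the local equation is $F=x^2+C$, and $f_3=C|_{x=a=b=0}$.

The vertex of $\{q_3=0\}$ is a line, and it is not contained in $X$ since $P$ is isolated. So $y^2$ appears in $q_1$ or $q_2$. It follows that $(y{:}z{:}t)=(1{:}0{:}0)$ is a point of multiplicity $1$ of the cubic $f_3=0$. Hence $f_3$ is not a cube, and $P$ is not of type $cE$.

Assume that $m\geq6$. The double line of $f_3$ misses $(1{:}0{:}0)$, so after changing $y$ we have $f_3=y^2\ell(z,t)$. On the plane $\Pi=\{x=y=a=b=0\}$ we then have $C=0$, so $q_1=\lambda t$ and $q_2=-\lambda z$ there, for a linear form $\lambda(z,t)$. Since $\Pi\not\subset X$, we have $\lambda\neq0$. Write $C\equiv Dx+Aa+Bb \bmod (x,y,a,b)^2$, with $A,B,D\in\CC[z,t]$. Then
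\[F^{(4)}=x^2+Dx+\lambda(tA-zB).\]
By Lemma~\ref{Dtest}, $D^2=4\lambda(tA-zB)$. So $\lambda$ divides both $D$ and $tA-zB$. Along the line $\{\lambda=0\}\subset\Pi$, which lies in $X$, the form $dC=A\,da+B\,db$ is thus proportional to $dq_3=z\,da+t\,db$. Differentiating \eqref{syz} shows that $X$ is singular along this line, a contradiction.
\end{proof}

Let $\Sigma\subset\PP^{15}$ be the spinor $10$-fold. Near $P$, it is the graph of the five Pfaffians of a skew $5\times5$ matrix. The stabiliser of $P$ acts transitively on the hyperplanes tangent to $\Sigma$ at $P$. The section $\Sigma_0\subset\PP^{14}$ by such a hyperplane has equations
\begin{equation}\label{spinor}
\Pf p=0,\qquad p\wedge y=0,\qquad \textstyle\sum\xi_iy_i=0,\qquad x_0y=p\,\xi,
\end{equation}
where $p=(p_{ij})$ is a skew $4\times4$ matrix and $\xi,y\in\CC^4$. It is singular along the linear space $\{p=y=0\}\simeq\PP^4$.

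\begin{pro}\label{g7}
All singular points of a terminal factorial Fano $3$-fold of Picard rank $1$ and genus $7$ are of type $cA$.
\end{pro}
\begin{proof}
If $P\in\Sing X$, then $X$ is a linear section of some $\Sigma_0$. Its Zariski tangent space $T$ at $P$ is a $4$-dimensional space of pairs $(p,\xi)$, and $F_2=\Pf|_T$. A nonzero vector of $T$ with $p=0$ would give a line in $X\cap\Sing\Sigma_0\subset\Sing X$. So $T$ embeds with codimension $2$ in the space of matrices $p$. On that space $\Pf$ has rank $6$, so $F_2$ has rank at least $2$.
\end{proof}

The values of $b_3$ in Table~\ref{table1} are taken from \cite[Table 12.2]{IP99}, and $b_3=0$ in the four other families. Lemma~\ref{top} and the propositions of this section therefore prove all the upper bounds in Theorem~\ref{thmB}.

\subsection{Arbitrary terminal Gorenstein Fano $3$-folds}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Sharpness will follow from Example~\ref{exg2}. Assume that $n\geq9$ or $m\geq10$. By Lemma~\ref{top}, $b_3\geq72$. Every nonsingular Fano $3$-fold other than the sextic double solid has $b_3\leq60$ \cite[Chapter 12]{IP99}, so $-K_X^3=2$. If $|{-}K_X|$ is base point free, then $X$ is a sextic double solid, contrary to Proposition~\ref{sextic}.

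Otherwise, by \cite[Theorem 1.1]{JR06}, $X\subset\PP(1^4,2,3)$ is the intersection of a sextic and a quadric in the four variables of degree $1$. As $X$ is Gorenstein, the sextic can be written $w^2=y^3+\cdots$. As $X$ has isolated singularities, the quadric has rank $4$, and the base point of $|{-}K_X|$ is a node. Near $P$, using the rulings of the quadric as coordinates, $X$ is given by
\[w^2=F=y^3+a_2y^2+a_4y+a_6,\]
where $a_i(z,t)$ has degree at most $i$ in each variable.

In the $cA$ case, $F_2$ involves $y$, as in Proposition~\ref{index2}. In the $cD$ case, we may assume that $F_3=y^2(y+\lambda(z,t))$, where $\lambda$ involves $z$. So if $P$ were an isolated singularity of the surface $t=0$, it would be of type $A_j$ or $D_j$, with $j\geq9$ by semicontinuity. This surface would then be a Weierstrass model of a rational elliptic surface, whose Du Val singularities have rank at most $8$.

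Hence $F(y,z,0)$ is divisible by $(y-\sigma(z))^2$, where $\deg\sigma\leq2$ and $\sigma(0)=0$. Along the nonsingular curve $\Gamma=\{w=t=y-\sigma=0\}$, the derivatives of $F$ in directions tangent to $t=0$ vanish. The derivative $\partial F/\partial t$ restricts to a polynomial in $z$ of degree at most $6$, which is nonzero because $P$ is isolated. So the Jacobian ideal of $F$ has order at most $6$ at $P\in\Gamma$.

In the $cA$ case, $\Gamma$ lies in the critical surface $\partial F/\partial y=0$, so this order is at least $\mult f-1=n$. In the $cD$ case, take $y+\lambda$ as the new coordinate $z$, and shift $y$ by an $m$-adapted $\eta$. We still have $\partial F/\partial y=0$ on $\Gamma$. Here $\partial F/\partial y=h'+y(2z+\cdots)$, where the omitted terms have degree at least $2$, and $z$ is a local parameter on $\Gamma$. Hence $\ord_\Gamma y\geq m/2-1$, and all partial derivatives of $F$ have order at least $m-2$ on $\Gamma$. In both cases we reach a contradiction.
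\end{proof}

\section{Examples of terminal factorial Fano $3$-folds}\label{examples}

In most examples, $X$ is a general member of a linear system $\MM$ on a normal projective $4$-fold $W$ whose class group has rank $1$. The system is spanned by a form $F_0$ and a vector space of forms $V$. We write $S^e(\cdots)$ for the space of forms of degree $e$ in the listed variables. Let $U=W\smallsetminus(\Sing W\cup\Bs\MM)$, and let $\varphi$ be the morphism that $\MM$ defines on $U$. We check three conditions.
\begin{enumerate}[(a)]
\item The set $X\smallsetminus U$ has dimension at most $1$, and $X$ is nonsingular at its points other than $P$. Then $\Sing X=\{P\}$ by Bertini's theorem.
\item The point $P$ is cDV of the stated type.
\item The morphism $\varphi$ satisfies the hypotheses of Lemma~\ref{lef}.
\end{enumerate}
It follows that $X$ is terminal and that $\Cl X=\Cl(X\cap U)$ has rank $1$. So $X$ is factorial of Picard rank $1$. When the stated $n$ or $m$ is the largest allowed by Section~\ref{bounds}, a lower bound suffices in (b).

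Condition (c) holds if $\varphi$ is generically finite and, outside a closed set of codimension $2$, its fibres have dimension at most $1$. The second property is automatic when $\Bs\MM$ is finite, because the members of $\MM$ are ample.

To obtain smaller types, we \emph{add a form} to $V$ and take a general member of the larger system. This member is terminal, because terminality is an open condition. It is factorial of Picard rank $1$, because (c) still holds on $U$. So only the type of $P$ has to be computed again.

\subsection{Quartic hypersurfaces}\label{qexamples}

\begin{exa}\label{exq}
Take $W=\PP^4$ and $V=S^e(x,y)\cdot S^{4-e}(x,y,z,t)$, with $F_0$ and $e$ as in Table~\ref{table2}. Thus $X=\{F_0+R=0\}$ for a general $R\in V$, and $R=O(4+e)$.

\begin{table}[ht]
\[\begin{array}{c|l|c}
\text{type}&F_0&e\\ \hline\hline
cA_1&x_0^2(xy+zt)&0\\
cA_2&x_0^2xy+x_0C(x,y,z,t),\quad C\text{ a general cubic}&0\\
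cA_3&x_0^2xy&0\\
cA_4,\ cA_5,\ cA_6&(x_0x-z^2)^2-(x_0y-t^2)^2&1,2,3\\ \hline
cD_4&x_0^2x^2+x_0(y^3+z^3+t^3)&0\\
cD_5&x_0^2x^2+x_0y^2z&0\\
cD_6&(x_0x-zt)^2+x_0y^2z+x(z^3+t^3)&2\\
cD_7&(x_0x-t^2)^2+z(x_0y^2-2yzt+xz^2)&2\\ \hline
cE_6&x_0^2x^2+x_0y^3&0\\
cE_7&(x_0x-zt)^2+x_0y^3+y(z^3+t^3)&2\\
cE_8&(x_0x-zt)^2+x_0y^3+x(z^3+t^3)&2
\end{array}\]
\caption{Terminal factorial quartics.}\label{table2}
\end{table}

(a) If $e=0$, then $\Bs\MM=\{P\}$. Otherwise $\Bs\MM$ is a union of lines through $P$ in the plane $x=y=0$. In the $cA$ cases, $X$ meets this plane in the reduced curve $z^4=t^4$. In the other cases, on each line one of $\partial F/\partial x$, $\partial F/\partial y$ restricts to $z^3$ or $t^3$, and vanishes only at $P$.

(b) This is immediate for $e=0$. For $cA_{3+e}$, the leading term of $f$ is $R^{(4+e)}(z^2,t^2,z,t)\neq0$. For $cD_6$, $cD_7$, $cE_7$ and $cE_8$ we have $f=O(5)$, and $f^{(5)}$ equals, respectively,
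\[zy^2+zt(z^3+t^3),\qquad z(y-zt)^2,\qquad y(z^3+t^3),\qquad zt(z^3+t^3).\]

(c) Off the plane $x=y=0$, the fibres of $\varphi$ lie in lines through $P$. Since $F_0$ involves $x_0$, the general fibre is finite.
\end{exa}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
Only non-rigidity remains. For $cA_2$ see \cite{CM04}, and for $cD_4$ see \cite[Section 4.3]{AK16}. For all other types except $cA_1$, a general hyperplane $y=\lambda x$ cuts the quartic of Example~\ref{exq} in a quartic surface whose local equation is $O(4)$. Its singularity at $P$ is not Du Val, so this surface is uniruled. Resolve the pencil and run the minimal model program over $\PP^1$. The result is a Mori fibre space with a base of positive dimension, so $X$ is not rigid.
\end{proof}

\subsection{Weighted hypersurfaces}

\begin{exa}\label{exsimple}
For $g=2$, $d=1$ and $d=2$, consider $w^2=F_0+R$ in $\PP(1^4,3)$, $\PP(1^3,2,3)$ and $\PP(1^4,2)$. Here $R(y,z,t)$ is a general form of degree $6$, $6$ and $4$ respectively, and $\deg y=2$ when $d=1$. For $d=3$, consider $F_0+R=0$ in $\PP^4$, where $R(x,y,z,t)$ is a general cubic. In the first three cases $\MM$ also contains $w^2$. Take $F_0$ as follows.
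\[\begin{array}{c|l|l}
&F_0&\text{type}\\ \hline\hline
g=2&x_0^3y^3+x_0^2z^4,\ \ x_0^3y^3+x_0^2yz^3,\ \ x_0^3y^3+x_0z^5&cE_6,\ cE_7,\ cE_8\\ \hline
d=1&x_0^2y^2+x_0^{6-j}z^j\quad(2\leq j\leq6)&cA_{j-1}\\
&x_0y^2z+x_0^{6-j}z^j\quad(3\leq j\leq6)&cD_{j+1}\\
&x_0^2z^4,\ \ x_0yz^3,\ \ x_0z^5&cE_6,\ cE_7,\ cE_8\\ \hline
d=2&x_0^2y^2+x_0^{4-j}z^j\quad(2\leq j\leq4)&cA_{j-1}\\
&x_0(y^3+z^3),\ \ x_0y^2z,\ \ x_0y^3&cD_4,\ cD_5,\ cE_6\\ \hline
d=3&x_0(xy+zt),\ \ x_0xy,\ \ x_0x^2&cA_1,\ cA_2,\ cD_4
\end{array}\]
In all cases $\Bs\MM=\{P\}$, $X$ avoids $\Sing W$, and $\varphi$ is generically finite because $F_0$ involves $x_0$. So (a) and (c) hold, and the type is read off the equation.
\end{exa}

\begin{exa}[Genus $2$]\label{exg2}
Terminal factorial sextic double solids with a $cA_n$ point exist for all $n\leq8$ by \cite[Theorem A]{Pae}. For $cD_9$, put $v=x_0y-t^2$ and take $w^2=F_0+R$, with
\[F_0=x_0zv^2-2z^3tv+yz^5,\qquad R\in v^2S^2(y,z,t)+y^2S^4(y,z,t).\]
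The base locus is the line $w=y=t=0$, on which $\partial F/\partial y=z^5$. In the notation of the proof of Proposition~\ref{sextic}, $p=t^2$, $B=-2z^3t$ and $K=z^5$. The relations $B=-2zr$ and $pK=zr^2$ hold with $r=z^2t$, so $m\geq9$. The morphism $\varphi$ is quasi-finite on $y\neq0$ and generically finite on the divisor $y=0$, which gives (c).

Adding $yz^5$ gives $cD_8$. Adding $x_0^{6-j}z^j$ gives $cD_{j+1}$ for $3\leq j\leq6$.
\end{exa}

\subsection{Genus $4$, $5$ and $6$}

\begin{exa}[Genus $4$, type $cA$]
Let $W=\{x_0a=zt+xy\}\subset\PP^5$ and $u=x_0x-z^2$. Take
\[F_0=x_0xy-xt^2-yz^2+azt,\qquad V=uS^1(x,y,a)+S^3(x,y,a).\]
The base locus is the pair of lines $x=y=a=zt=0$. Away from $P$ on these lines, the differential of the cubic is a nonzero combination of $dx,dy,da$, while that of the quadric involves $dz$ or $dt$. This gives (a). The local equation is $u(y-t^2+\lambda)+O(6)$ with $\lambda\in S^1(x,y,a)$ general, so $n\geq5$.

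For (c), put $s=az-xt$. On $W$ we have $au=x^2y-zs$ and $F_0-yu=ts$. On a fibre of $\varphi$ we may fix $x,y,a$, and then $u$, $zs$, $ts$ and $s^2$ are constant. Off the surface $x=a=0$, the coordinate $x_0$ is determined by $z,t$. So there the fibres have dimension at most $1$, and they are finite where $s\neq0$.

Thus $P$ is a $cA_5$ point. Adding $a^2z$, $az^2$, $z^3$ or $x_0z^2$ gives $cA_4$, $cA_3$, $cA_2$ or $cA_1$.
\end{exa}

\begin{exa}[Genus $4$, types $cD$ and $cE$]
Let $W=\{x_0a=z^2+xt+y^2\}\subset\PP^5$. For $cD_7$, take
\begin{gather*}
F_0=x_0x^2-2xzt+at^2+y^2z-2xyt,\\
V=(xz-at)S^1(x,y,a)+S^3(x,y,a).
\end{gather*}
The base locus is the line $x=y=z=a=0$. Along it, the differentials of the two equations are $x_0\,da-t\,dx$ and $t^2da$, which gives (a). With $u=x-zt$, the local equation is $u^2+z(y-t^2)^2+u\cdot O(3)+O(6)$. So $f=z(y-t^2)^2+O(6)$, and $m\geq7$.

On $W$ we have
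\[aF_0=(xz-at)^2+x^2y^2+ay^2z+(x^3-2axy)t .\]
On a fibre of $\varphi$, with $x,y,a$ fixed, the forms $xz-at$ and $ay^2z+(x^3-2axy)t$ are therefore constant. As linear forms in $z,t$, they have determinant $(x^2-ay)^2$. So $\varphi$ is generically finite, and its fibres in $a\neq0$ have dimension at most $1$. At a general point of the prime divisor $a=0$, the value of $\varphi$ determines $(x{:}y{:}z)$, so this divisor has an image of dimension at least $2$. This gives (c). Adding $a^2t$, $at^2$ or $z^3$ gives $cD_6$, $cD_5$ or $cD_4$.

For $cE_8$, take
\[F_0=x_0x^2-2xzt+at^2+y^3,\qquad V=S^3(x,y,a)+S^2(x,a)S^1(z,t).\]
The verification of (a) is unchanged. Here $f_3$ is a nonzero multiple of $y^3$, $f=O(5)$, and $f^{(5)}$ is a form in $z,t$ containing $zt^4$. Off the surface $x=a=0$, the fibres of $\varphi$ lie in those of the birational projection from $P$, which gives (c). Adding $ayt$ or $at^2$ gives $cE_7$ or $cE_6$.
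\end{exa}

\begin{exa}[Genus $5$]
Let $\ell$ be $y$ or $x$, and let $R_1,R_2\in V=S^2(x,y,a,b)$ be general. Define $X\subset\PP^6$ by
\[x\ell+az+bt=0,\qquad x_0a=t^2+xz+R_1,\qquad x_0b+zt=R_2 .\]
The first two equations define $W$, and $F_0=x_0b+zt$. The set $W\cap\{x=y=a=b=0\}$ is the line $t=0$. Along it, the differentials of the three equations are $z\,da$, $x_0\,da-z\,dx$ and $x_0\,db+z\,dt$. The vertex of the first quadric meets $W$ only at $P$. By Bertini's theorem, $W$ and $X$ are singular only at $P$. As $W$ is a complete intersection $4$-fold with an isolated singularity, $\Cl W=\ZZ$ \cite[XI, 3.14 and XII, 3.7]{SGA2}.

The local equation is $x\ell+xz^2+zR_1+tR_2$. For $\ell=y$ it equals $x(y+z^2)+O(5)$, so $n\geq4$. For $\ell=x$, the cubic $f_3$ is $y^2$ times a nonzero linear form in $z,t$, and $h_4=-z^4/4$. So the type is $cD_5$.

On a fibre of $\varphi$, fix $x,y,a,b$. Off the surface $a=b=0$, the first equation confines $(z,t)$ to a line, and $x_0$ is determined by $z,t$. On $W$ we have $aF_0=x(bz-\ell t)+bR_1$, which is not constant on that line if $x(b^2+a\ell)\neq0$. This gives (c).

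For $\ell=y$, adding $az$, $z^2$ or $x_0z$ gives $cA_3$, $cA_2$ or $cA_1$. For $\ell=x$, adding $z^2$ gives $cD_4$.
\end{exa}

\begin{exa}[Genus $6$]
The nonsingular section $W=\Gr(2,5)\cap\PP^7$ has $\Cl W=\ZZ$ and equations
\begin{gather*}
x_0a=zy-t^2,\qquad x_0b=zt-xy,\qquad x_0c=xt-z^2,\\
xa+zb+tc=0,\qquad za+tb+yc=0 .
\end{gather*}
The surface $C=W\cap\{a=b=c=0\}$ is a cone over a twisted cubic, with vertex $P$. The map $(a{:}b{:}c)$ makes $W\smallsetminus C$ a vector bundle of rank $2$ over $\PP^2$, whose fibres are defined in $\CC^4_{x,y,z,t}$ by the last two equations.

For $cE_6$, take $F_0=x^2+yb-ta$ and $V=S^2(x,a,b,c)$. The base locus is the line with coordinates $x_0,y$. Away from $P$ on this line, the differential of the equation is $y\,db$, which is nonzero on the tangent space of $W$. Locally $F_0=x^2+t^3-xy^2$. So $f_3=t^3$ and $y^4$ appears in $f$, which gives the type $cE_6$. Off the surface $b=c=0$, the function $x$ is not constant on the fibres of the vector bundle, so the fibres of $\varphi$ have dimension at most $1$. They are finite over $(a,b,c)=(0,1,0)$, where $z=t=0$ and $F_0=x^2+y$. This gives (c). Adding $tb$, $zc$, $t^2$, $z^2$ or $zt$ gives $cD_5$, $cD_4$, $cA_3$, $cA_2$ or $cA_1$.

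For $cA_4$ we argue directly. Let $\Delta=b^2-ac$, let $u,v\in S^1(x,y,a,b,c)$ be general, and put $X=W\cap\{uv+\Delta=0\}$. Locally
\[\Delta=xt^3+yz^3-3xyzt+x^2y^2=O(5),\]
so $n\geq4$. By the bundle structure, the divisor $D=W\cap\{\Delta=0\}$ is irreducible, and nonsingular off $C$. Varying $v$ with $u$ fixed, and conversely, Bertini's theorem gives $\Sing X\subset\{u=v=0\}$. Hence $\Sing X\subset C\cap\{u=v=0\}=\{P\}$.

Where $\Delta\neq0$, the equations of $W$ can be solved for $z,t,x_0$. So $X\smallsetminus D$ is an open subset of $\{uv+\Delta=0,\ u\neq0\}\subset\PP^4$, which is isomorphic to $\mathbb A^3$. Its complement in $X$ is the union of the two hyperplane sections $D\cap\{u=0\}$ and $D\cap\{v=0\}$ of $X$. The system $S^1(x,y,a,b,c)$ has $P$ as its only base point, so it maps $D$ onto a variety of dimension at least $2$. Both sections are thus irreducible by Bertini's theorem, and $\Cl X$ has rank $1$.
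\end{exa}

\subsection{Linear sections of homogeneous varieties}

\begin{exa}[Genus $7$]
In \eqref{spinor}, write $(u,v,z,t)=(p_{14},p_{23},p_{24},p_{34})$, and give $u,v$ weight $2$. Let $X\subset\Sigma_0$ be defined by
\[p_{12}=y_3,\qquad p_{13}=y_4,\qquad \xi=(\lambda_1,\ \lambda_2,\ \lambda_3-t,\ \lambda_4+z).\]
Here $\lambda_1$ is a general linear form in $u,v,z,t,y_1,\dots,y_4$, and $\lambda_2,\lambda_3,\lambda_4$ are general linear forms in $u,v,y_1,\dots,y_4$. Near $P$, the equations $y=p\,\xi$ give $y_3=zt+O(3)$ and $y_4=t^2+O(3)$. The local equation $\Pf p=uv+ty_3-zy_4$ is therefore $O(4)$, and $n\geq3$.

The scheme $X\cap\{y=0\}$ is the cone over the subscheme of $\PP^3$ defined by
\[uv=u\xi_4=v\xi_3+z\xi_4=t\xi_4-v\xi_2=u\xi_1+z\xi_2+t\xi_3=0 .\]
On $v=0$, these equations define a line meeting a conic in two points. On $u=0$, $v=1$, they reduce to $t=\lambda_3+z(z+\lambda_4)$ and $t(z+\lambda_4)=\lambda_2$, which have three solutions. This subscheme is a proper linear section of $\Gr(2,5)$, which has degree $5$, so it is reduced. At a point other than $P$ of the five lines, the kernel of $dy$ on the tangent space of $X$ thus has dimension $1$. Its image has dimension at most $2$, because $p\wedge dy=0$. So $X$ is nonsingular there.

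Let $W\subset\PP^7$ be defined by $\Pf p=0$, $p\wedge y=0$, $p_{12}=y_3$ and $p_{13}=y_4$. It is the section of $\Gr(2,5)$ by a pencil of skew forms of constant rank $4$, so it is nonsingular and $\Cl W=\ZZ$. Put $U=W\smallsetminus\{y=0\}$. On $U$ we can write $p=y\wedge y'$ locally, and then $\sum\xi_iy_i=0$ makes $p\,\xi$ a multiple of $y$. Forgetting $x_0$ therefore identifies $X\smallsetminus\{y=0\}$ with the divisor $\sum\xi_iy_i=0$ in $U$.

This divisor is a general member of the base point free system spanned by $zy_4-ty_3$, $y_1z$, $y_1t$ and $S^1(u,v,y)S^1(y)$. The morphism $\varphi$ is injective where $y_1\neq0$. Where $y_1=0$, its value determines $(u{:}v{:}y)$, and the equations of $W$ include $y_4^2=y_3u$ and $y_2t-y_3z+y_4v=0$. The first shows that $(y_2,y_3)\neq0$, and then the second shows that the fibres have dimension at most $1$. By Lemma~\ref{lef}, $\Sing X=\{P\}$ and $\Cl X$ has rank $1$. So $P$ is a $cA_3$ point. Adding $zy_2$, that is, adding a multiple of $z$ to $\xi_2$, gives $cA_2$.
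\end{exa}

\begin{exa}[Genus $8$ and $9$]
Let $\Sigma$ be $\Gr(2,6)$ for $g=8$, and the Lagrangian Grassmannian $\mathrm{LG}(3,6)$ for $g=9$. Let $E=T_P\Sigma$ be the space of $2\times4$ matrices, resp.\ symmetric $3\times3$ matrices. In coordinates $(x_0,M,\nu)$ with $M\in E$, the chart $x_0=1$ of $\Sigma$ is the graph $\nu=\wedge^2M$, resp.\ $\nu=(\wedge^2M,\det M)$. Let $Z\subset\PP(E)$ be the variety of matrices of rank $1$. It is nonsingular of codimension $3$.

Choose a linear form $\theta$ for which $q(M)=\theta(\wedge^2M)$ is a nondegenerate quadratic form. The hyperplane section $\Sigma_0=\Sigma\cap\{\theta=0\}$ is singular only at $P$, so $\Cl\Sigma_0=\ZZ$ by \cite{SGA2}. Choose a $4$-dimensional subspace $T\subset E$ on which $q$ has rank $r$, where $(g,r)$ is $(8,1)$, $(8,2)$ or $(9,2)$. Replace $T$ by a general translate under $\mathrm{SO}(q)$. By Kleiman's transversality theorem on the quadric $q=0$, the scheme $Z\cap\PP(T)$ is finite. It is reduced if $r=2$, and its points have length $2$ if $r=1$. For a general linear map $A$ with values in $E$, put
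\[X=\Sigma_0\cap\{M-A\nu\in T\}.\]
Thus $X$ is cut out on $\Sigma_0$ by general hyperplanes containing $\Lambda=\PP(\CC\oplus T)$.

(a) The base locus $\Sigma\cap\Lambda=X\cap\{\nu=0\}$ is the cone over $Z\cap\PP(T)$. Take a point other than $P$ on the line with direction $\gamma$. On the tangent space of $\Sigma$ at this point, $d\nu$ has a $3$-dimensional image. The condition $\theta=0$ cuts this to dimension $2$, since $q$ is nondegenerate. On the tangent space of $X$, the kernel of $d\nu$ has dimension $1$ if $r=2$, and dimension $2$ if $r=1$. In the latter case $\gamma$ is orthogonal to $T$. Differentiating $q(M)=0$ then shows that $A\,d\nu$ is orthogonal to $\gamma$, which is one more condition on $d\nu$. In both cases $X$ is nonsingular at the point.

(b) The quadratic part of the local equation is $q|_T$, so $n\geq2$ if $r=2$. If $r=1$, let $\Pi$ be the kernel of $q|_T$. For $M\in\Pi$ we have $f_3(M)=2q(M,A(\wedge^2M))$. This is a general member of a system of plane cubics with finite base locus $Z\cap\PP(\Pi)$. So $f_3$ is reduced, and the type is $cD_4$.

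(c) Let $\varphi$ be the projection from $\Lambda$, and fix $\nu\neq0$. If $g=9$ and the last coordinate of $\nu$ is nonzero, then $\nu$ determines the point of $\Sigma$. In all other cases $\nu$ defines a plane, $M$ ranges over the space $E_\nu$ of matrices whose rows lie in this plane, and $M$ determines $x_0$. The fibres of $\varphi$ are then cosets of $T\cap E_\nu$. Note that $Z\cap\PP(E_\nu)$ is a quadric hypersurface of $\PP(E_\nu)$, and that any matrix of rank $2$ in $E_\nu$ determines $[\nu]$.

It follows that $\varphi$ is generically finite on $\Sigma_0$. This is clear for $g=9$. For $g=8$, the point $[\nu]$ varies in a quadric $3$-fold, and $T\cap E_\nu\neq0$ only on a subset of dimension at most $2$. Indeed, the relevant matrices of rank $2$ lie on the surface $\PP(T)\cap\{q=0\}$, and each of the finitely many of rank $1$ lies in $E_\nu$ for a line of points $[\nu]$.

If $\dim(T\cap E_\nu)\geq2$, then $\PP(E_\nu)$ contains a line spanned by a length $2$ subscheme of $Z\cap\PP(T)$. This happens for finitely many $[\nu]$. For these $T+E_\nu\neq E$, so $X$ has no point over them, since $A$ is general. Let $U$ be obtained from $\Sigma_0\smallsetminus\{\nu=0\}$ by removing the points over these $[\nu]$. On $U$, all fibres of $\varphi$ have dimension at most $1$. Applying Lemma~\ref{lef} once for each hyperplane shows that $\Cl X$ has rank $1$.

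We obtain $cD_4$ and $cA_2$ for $g=8$, and $cA_2$ for $g=9$.
\end{exa}

\begin{exa}[Nodes]
It remains to realise $cA_1$ for $7\leq g\leq10$ and for $d=4$. Such examples are known (see \cite{Pro17} for $g\geq 9$), and we recall a standard argument. In each of these families, a general member $X'$ is a hyperplane section of a nonsingular $4$-fold with $b_3=0$, namely a linear section of a homogeneous variety or an intersection of two quadrics. So the vanishing cycles of a Lefschetz pencil span $H_3(X',\QQ)\neq0$. Let $X$ be a nodal member of the pencil whose vanishing cycle is nonzero. By \eqref{les}, $b_4(X)=1$, and $X$ is factorial.
\end{exa}

These examples realise every type allowed by Table~\ref{table1}, and this completes the proof of Theorem~\ref{thmB}.

\end{document}
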